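\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\D{\mathbb D}
\def\E{\mathbb E}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\numberwithin{equation}{section}

\title[Representation of arbitrary functions by the NLFT]{Representation of arbitrary functions, stability and decay for the $SU(2)$-valued nonlinear Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{81P68, 34L25, 42A20, 42C99}

\begin{document}

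\begin{abstract}
We remove the Szeg\H o condition from infinite quantum signal processing. Every measurable function from the circle to the closed unit disc is the almost everywhere limit of the off-diagonal entries of the partial products of an $SU(2)$-valued nonlinear Fourier series, with coefficients in $\ell^p$ for all $p>2$. With real symmetric phase factors, every even $f$ with values in $[-1,1]$ is represented in $L^2$, and it can be represented almost everywhere if and only if $|f|<1$ almost everywhere. On the Szeg\H o class, we show that the inverse transform is a contraction for the hyperbolic metric, and we bound the tails of the coefficients from both sides.
\end{abstract}

\maketitle

\section{Introduction}

Let $F=(F_n)_{n\in\Z}$ be any sequence of complex numbers. For $z$ on the unit circle $\T$ consider the symmetric partial products
\begin{equation}\label{product}
\begin{pmatrix} a_N(z) & b_N(z)\\ -\bar{b_N(z)} & \bar{a_N(z)}\end{pmatrix}
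=\prod_{k=-N}^{N}\frac{1}{\sqrt{1+|F_k|^2}}\begin{pmatrix}1 & F_kz^k\\ -\bar{F_k}z^{-k} & 1\end{pmatrix},
\end{equation}
where $k$ increases from left to right. These matrices lie in $SU(2)$, and we identify such a matrix with its first row. For $F\in\ell^2(\Z)$ the pairs $(a_N,b_N)$ converge in $L^2(\T)$ to a pair $(a,b)$, the $SU(2)$-valued nonlinear Fourier transform (NLFT) of $F$; see \cite{tsai,AMT} and the survey \cite{AT}. All integrals below are taken with respect to normalized Lebesgue measure.

The problem of infinite quantum signal processing (QSP) is to find, for a given function $b$ with $|b|\le1$, a single sequence $F$ for which $b_N\to b$. It was solved for functions of small Wiener norm in \cite{DLNW}, for $\|b\|_\infty<1/\sqrt2$ in \cite{AMT}, and in \cite{ALMTW} for all $b$ satisfying the Szeg\H o condition
\begin{equation}\label{szego}
\int_\T\log(1-|b|^2)>-\infty .
\end{equation}
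Summability of the solution is the subject of the Baxter type theorems in \cite{Mna,AMO}. The $\ell^2$ theory cannot go beyond \eqref{szego}. Indeed, Jensen's inequality for $\bar{a_N}$ gives
$$
-\int_\T\log(1-|b_N|^2)\le\sum_{|k|\le N}\log(1+|F_k|^2),
$$
and Fatou's lemma passes this to the limit. Thus the existing results do not cover even the indicator function of an arc, which is the ideal filter of signal processing.

Our main theorem says that the problem has a solution for every $b$, and that the solution need only barely leave $\ell^2$. Fix a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(t)\to0$ as $t\to0$, and consider the condition
\begin{equation}\label{almost l2}
\sum_{n\in\Z}|F_n|^2\,\omega(|F_n|)<\infty .
\end{equation}
For $\omega(t)=1/\log(e+1/t)$ it implies $F\in\ell^p$ for all $p>2$.

\begin{theorem}\label{main thm}
Let $b:\T\to\C$ be measurable with $|b|\le1$. There is a sequence $F$ satisfying \eqref{almost l2} such that $b_N\to b$ almost everywhere on $\T$.
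\end{theorem}

The difficulty lies in the convergence of the full sequence. Convergence along a subsequence only requires steering a product approximately to a target, as in the control theory of the Bloch equation \cite{BCR}. Here every intermediate product must also stay close to the target.

In its original form, QSP uses only \emph{symmetric} sequences, by which we mean
$$
F_n=F_{-n}=i\tan\psi_n,\qquad \psi_n\in(-\pi/2,\pi/2),\quad n\ge0 .
$$
The numbers $\psi_n$ are the phase factors. In this case $b_N=if_N$, where $f_N$ is real and \emph{even}, that is, $f_N(\bar z)=f_N(z)$. The value $f_N(e^{2i\theta})$ is the output of the QSP circuit with phases $\psi_0,\dots,\psi_N$ at the signal $\cos\theta$ \cite[Lemma 2]{AMT}. For symmetric sequences there is exactly one obstruction.

\begin{theorem}\label{thm qsp}
Let $f:\T\to[-1,1]$ be measurable and even.
\begin{itemize}
\item[(a)] There is a symmetric sequence satisfying \eqref{almost l2} such that $f_N\to f$ in $L^2(\T)$, and almost everywhere on $\{|f|<1\}$.
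\item[(b)] For every symmetric sequence, the set on which $f_N$ converges to $1$ or to $-1$ has measure zero.
\end{itemize}
In particular, $f$ is the almost everywhere limit of $f_N$ for some symmetric sequence if and only if $|f|<1$ almost everywhere.
\end{theorem}

To compare with the linear theory, equip the disc $\D$ with the hyperbolic distance $\rho$ of the Klein model,
\begin{equation}\label{klein}
\cosh\rho(x,y)=\frac{1-\Re(x\bar y)}{\sqrt{(1-|x|^2)(1-|y|^2)}} .
\end{equation}
For real $x,y$ this gives $\rho(x,y)=|\artanh x-\artanh y|$. Condition \eqref{szego} says that $\rho(0,b)$ is integrable. So the Szeg\H o class plays the role of $L^1$, and unimodular values play the role of infinite ones. Menshov proved that every finite measurable function is the almost everywhere sum of a trigonometric series \cite{Men41}, and that infinite values are allowed for convergence in measure \cite{Men50}. Konyagin proved that no trigonometric series converges to $+\infty$ on a set of positive measure \cite{Kon}. Theorem \ref{thm qsp} is the nonlinear counterpart of these three results. Theorem \ref{main thm} shows that the obstruction disappears when the symmetry is dropped.

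As in Menshov's theorem, the sequences we construct are not unique, and we claim no rate of convergence. We also do not address almost everywhere convergence of the particular $\ell^2$ solution from \cite{ALMTW}. That is a question of Carleson type; see \cite{AMT2} and, for $SU(1,1)$, \cite{Den}.

Our construction attaches many small and widely separated blocks to both ends of a finite sequence. With one choice of blocks, the point $b_N(z)$ performs a random walk along a chord of the disc, and we stop it when it reaches its target. The use of martingales to represent measurable functions goes back to Gundy \cite{Gundy}. With another choice, $b_N(z)$ rotates about the origin. This is a purely nonlinear effect, related to the approximation of unimodular functions by quotients of inner functions \cite{DR}. Part (b) of Theorem \ref{thm qsp} is a nonlinear version of the Abel--Privalov argument for power series, for which see \cite{KO}.

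The hyperbolic distance also governs the inverse problem inside the Szeg\H o class. Write $g^*(z)=\bar{g(1/\bar z)}$. By \cite{ALMTW}, each $b$ satisfying \eqref{szego} is the second entry of the NLFT of a unique $F\in\ell^2(\Z)$ for which $a^*$ is outer in $\D$. We call this $F$ the \emph{outer solution} and put $\beta_n=F_n/\sqrt{1+|F_n|^2}$.

\begin{theorem}\label{thm szego}
Let $b,b'$ satisfy \eqref{szego} and let $F,F'$ be their outer solutions. Then
\begin{equation}\label{contraction}
\sup_{n\in\Z}\rho(\beta_n,\beta_n')\le\int_\T\rho(b,b') .
\end{equation}
Moreover, for every $n\in\Z$ and every $p\in L^2(\T)$ with $\hat p$ supported in $(-\infty,n)$,
\begin{equation}\label{tails}
\sum_{k\ge n}|\hat b(k)|^2\le\sum_{k\ge n}\log(1+|F_k|^2)\le\int_\T\log\Big(1+\frac{|b-p|^2}{1-|b|^2}\Big).
\end{equation}
The same holds for the sums over $k\le n$ if $\hat p$ is supported in $(n,\infty)$.
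\end{theorem}

Equality holds in \eqref{contraction} for constant $b,b'$. For real even $f,f'$ bounded by $1-\eta$, the estimate gives
$$
\sup_n|\psi_n-\psi_n'|\le\eta^{-1}\|f-f'\|_{L^1},
$$
in place of the bound $1.6\,\eta^{-3}\|f-f'\|_{L^2}$ in \cite[Theorem 1]{ALMTW}. The estimate \eqref{contraction} itself needs no gap $\eta$.

A relation between the decay of $\hat b$ and that of $F$ on the whole Szeg\H o class was anticipated in \cite{ALMTW}, and \eqref{tails} provides one. If $\|b\|_\infty<1$, summation by parts gives, for every $s\ge0$,
$$
\sum_k(1+k^2)^s|\hat b(k)|^2\le\sum_k(1+k^2)^s\log(1+|F_k|^2)\le\frac{\sum_k(1+k^2)^s|\hat b(k)|^2}{1-\|b\|_\infty^2}.
$$
This may be compared with the bound $F_n=O(|n|^{-s})$ of \cite{Mna}, proved for $s\ge1$ when $b/a^*$ lies in the Sobolev space $H^s$ and has a bounded derivative.

Section \ref{sec prelim} sets up the block construction. Theorems \ref{main thm}, \ref{thm qsp} and \ref{thm szego} are proved in Sections \ref{sec main}, \ref{sec qsp} and \ref{sec szego}, respectively.

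\section{Preliminaries on finite nonlinear Fourier series}\label{sec prelim}

The implicit constants in $\lesssim$ and the constants $C$ are absolute. On $\T$, the group law reads
\begin{equation}\label{group law}
(a,b)(c,d)=(ac-b\bar d,\ ad+b\bar c).
\end{equation}
We use the operator norm for matrices. By unitarity, the distance between two products in $SU(2)$ is at most the sum of the distances between corresponding factors. The $k$-th factor in \eqref{product} is within $|F_k|$ of the identity.

Put $\Phi(t)=t^2\omega(t)$. Replacing $\omega(t)$ by $\omega(t)+t$, we assume from now on that $\Phi(t)\ge t^3$.

If $F$ is purely imaginary, each factor in \eqref{product} has the property
\begin{equation}\label{reflection}
a(\bar z)=\bar{a(z)},\qquad b(\bar z)=-\bar{b(z)},
\end{equation}
and this property is preserved by products. If $F$ is symmetric, the factor with index $-k$ is also the transpose of the factor with index $k$. Hence $(a_N,b_N)=P^TP$, where $P=(\alpha,\beta)$ is the NLFT of the sequence
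\begin{equation}\label{half sequence}
(i\tan(\psi_0/2),F_1,\dots,F_N)
\end{equation}
supported on $[0,N]$. As $P^T=(\alpha,-\bar\beta)$, we obtain
\begin{equation}\label{bloch}
b_N=2i\Im(\alpha\beta)=\frac{2i\Im r_N}{1+|r_N|^2},\qquad r_N:=\beta/\alpha^* .
\end{equation}
In particular $b_N$ is imaginary, and so it is even by \eqref{reflection}.

\subsection{Small sequences}
Let $A(\T^m)$ be the Wiener algebra, with norm $\|p\|_A=\|\hat p\|_{\ell^1}$. For $k\in\Z^m$ let $\sgn k$ be the sign of the last nonzero coordinate of $k$, with $\sgn0=0$. Define the conjugate function by $\hat{Hu}(k)=-i\sgn(k)\hat u(k)$. The operator $H$ is a contraction on $A(\T^m)$ and preserves real functions. It maps even functions to odd ones, where parity refers to conjugating all variables. For $\|p\|_A\le1/2$ define the $SU(2)$-valued function
$$
U[p]=\Big(\sqrt{1-|p|^2}\,\exp\big(\tfrac i2H(|p|^2)\big),\ p\Big).
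$$

\begin{lemma}\label{small lemma}
Let $p$ be a trigonometric polynomial on $\T$ with $\|p\|_A\le1/2$, and let $(a,b)$ be the NLFT of $\hat p$. Then $\|(a,b)-U[p]\|_\infty\lesssim\|p\|_A^3$.
\end{lemma}

\begin{proof}
Put $F=\hat p$ and multiply out the matrices in \eqref{product}. The terms of degree $m$ in $F$ contribute at most $\|p\|_A^m/m!$. Hence $b=p+O(\|p\|_A^3)$ and
\begin{align*}
a&=1-\frac12\sum_k|F_k|^2-\sum_{j<k}F_j\bar{F_k}z^{j-k}+O(\|p\|_A^4)\\
&=1-\frac12|p|^2+\frac i2H(|p|^2)+O(\|p\|_A^4).
\end{align*}
The first entry of $U[p]$ has the same expansion.
\end{proof}

\subsection{Extensions and schemes}
A \emph{state} is a pair $(F,N)$ with $F$ supported in $[-N,N]$. Its \emph{output} is the function $B=b_N$. An \emph{extension} of it is a state $(F',N')$ with $N'>N$ and $F'_k=F_k$ for $|k|\le N$. We denote the output of the extension by $B'$, and define its \emph{cost} and its \emph{deviation} as
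$$
\sum_{|k|>N}\Phi(|F'_k|)\qquad\text{and}\qquad D(z)=\max_{N\le m\le N'}|b'_m(z)-B(z)| .
$$
Under successive extensions, costs add and deviations are subadditive.

We will design extensions with the help of independent variables $w_1,\dots,w_n\in\T$. A \emph{scheme} over a state $(F,N)$ is a finite list of functions $p_j,q_j\in A(\T^j)$, $1\le j\le n$, of the variables $(z,w_1,\dots,w_{j-1})$, with norms at most $1/2$. Its \emph{cost} is
$$
\sum_{j=1}^n\big(\Phi(\|p_j\|_A)+\Phi(\|q_j\|_A)\big).
$$
A scheme defines continuous functions $G^j=(a^j,b^j)$ on $\T^{n+1}$ as follows: $G^0$ is the NLFT of $F$, and
\begin{equation}\label{process}
G^j=U[\bar{w_j}q_j]\,G^{j-1}\,U[w_jp_j].
\end{equation}
We call the scheme \emph{symmetric} if $F$ is symmetric, each $p_j$ has imaginary Fourier coefficients, and $q_j=-\bar{p_j}$.

The next lemma turns a scheme into an extension. It rests on the familiar replacement of independent variables by lacunary powers of $z$, as in \cite{Bourgain}.

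\begin{lemma}\label{realization}
Suppose a scheme has cost less than $\delta^3$, where $\delta\le1/2$. Let $c:\T\to\C$ be bounded and measurable, and let $E\subset\T$ be measurable. Then the state has an extension of cost less than $\delta^3$ such that
\begin{align*}
\int_\T|B'-c|&\le\int_{\T^{n+1}}|b^n-c(z)|+C\delta,\\
\int_ED&\le\int_{E\times\T^n}\max_j|b^j-B(z)|+C\delta .
\end{align*}
If the scheme is symmetric, so is the extension.
\end{lemma}

\begin{proof}
Since $\Phi(t)\ge t^3$, all the norms $\|p_j\|_A,\|q_j\|_A$ are less than $\delta$, and the sum of their cubes is less than $\delta^3$. Truncate the Fourier series of all $p_j,q_j$ to degree $d$ in each variable. This preserves symmetry and does not increase the norms. For large $d$ it changes every $G^j$ by at most $\delta$. So we may assume that $p_j,q_j$ have degree at most $d$ in each variable, with $d>N$.

For an integer $M\ge8d$ put $\pi_M(z)=(z,z^M,\dots,z^{M^n})$ and
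$$
P_j=(w_jp_j)\circ\pi_M,\qquad Q_j=(\bar{w_j}q_j)\circ\pi_M .
$$
If $|k_l|\le2d$ for all $l$, then $\sum_lk_lM^l$ has the sign $\sgn(k_0,\dots,k_n)$. Therefore composition with $\pi_M$ commutes with $H$ on $|p_j|^2$ and $|q_j|^2$, and
$$
U[P_j]=U[w_jp_j]\circ\pi_M,\qquad U[Q_j]=U[\bar{w_j}q_j]\circ\pi_M .
$$
The spectrum of $P_j$ lies in $I_j=[\frac34M^j,\frac54M^j]$, and that of $Q_j$ lies in $-I_j$. The intervals $I_j$ are disjoint and lie to the right of $N$. Define
$$
F'=F+\sum_{j=1}^n(\hat{P_j}+\hat{Q_j}),\qquad N'=2M^n .
$$
We have $\sum_k\Phi(|\hat{P_j}(k)|)\le\Phi(\|p_j\|_A)$, and likewise for $Q_j$. This gives the bound on the cost. For a symmetric scheme, $\hat{Q_j}(-k)=\hat{P_j}(k)\in i\R$, so $F'$ is symmetric.

Let $N\le m\le N'$, and let $j$ be the number of intervals $I_l$ contained in $[0,m]$. By Lemma \ref{small lemma}, the product over $[-N,N]$ and the $j$ complete pairs of blocks is within $C\delta^3$ of $G^j\circ\pi_M$. There is at most one incomplete pair of blocks, and it changes the product by at most $2\delta$. Thus
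$$
\|b'_m-b^j\circ\pi_M\|_\infty\lesssim\delta,
$$
where $j=n$ if $m=N'$.

Finally, for bounded measurable $g$ on $\T$ and continuous $\Psi$ on $\T^{n+1}$,
$$
\int_\T g\cdot(\Psi\circ\pi_M)\to\int_{\T^{n+1}}g(z)\Psi\qquad\text{as }M\to\infty .
$$
For characters $\Psi$ this is the Riemann--Lebesgue lemma, and the general case follows by density. After approximating $c$ uniformly by a simple function, we obtain both estimates for large $M$.
\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{sec main}

\subsection{The easy move: rotations}

\begin{lemma}\label{rotation}
Let $\phi:\T\to[-\pi,\pi]$ be measurable and let $\eta>0$. Every state has an extension of cost less than $\eta$ such that
$$
\int_\T|B'-Be^{i\phi}|<\eta,\qquad\int_\T D<\eta+\int_\T|Be^{i\phi}-B| .
$$
\end{lemma}

\begin{proof}
By approximation in $L^1$, we may assume that $\phi$ is continuous. Let $I$ be an open arc of small measure $\epsilon$, let $J$ be an open arc whose closure lies in $I$, and put $K=\T\setminus I$.

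We claim that the functions $Hu|_K$, with $u$ real, smooth and supported in $J$, are dense among the real continuous functions on $K$. Suppose a real measure $\nu$ on $K$ annihilates them. The function
$$
\Psi(z)=\int_K\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)
$$
is holomorphic on the connected set $\C\setminus K$. For $z\in J$ the integrand is a constant multiple of the kernel of $H$, so $\Psi$ vanishes on $J$. Hence $\Psi\equiv0$. Its Taylor coefficients at $0$ show that $\hat\nu(k)=0$ for $k\ge0$, and so $\nu=0$ because $\nu$ is real. The claim follows from the Hahn--Banach theorem.

Choose such a $u$ with $|\frac12Hu-\phi|<\epsilon$ on $K$. Take a constant $\Lambda>\max|u|$ and a real smooth $\chi$ supported in $I$ and equal to $1$ on $J$. Put $p=\chi\sqrt\Lambda$ and $q=\chi\sqrt{\Lambda+u}$, so that $q^2-p^2=u$. Consider the scheme
$$
p_j=p/\sqrt n,\qquad q_j=q/\sqrt n,\qquad 1\le j\le n .
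$$
Its cost tends to $0$ as $n\to\infty$. For $z\in K$ the two outer factors in \eqref{process} are diagonal, and \eqref{group law} gives
$$
b^j=B\exp\Big(\frac{ij}{2n}Hu\Big).
$$
As $|\phi|\le\pi$, it follows that $|b^n-Be^{i\phi}|\le\epsilon$ and $|b^j-B|\le|Be^{i\phi}-B|+\epsilon$ on $K\times\T^n$. The arc $I$ contributes at most $2\epsilon$ to either integral in Lemma \ref{realization}. That lemma completes the proof when $\epsilon$ is small and $n$ is large.
\end{proof}

\subsection{A random walk}
Let $0=n_0<n_1<\dots<n_L=n$ be integers, and let $s_1,\dots,s_n$ be positive numbers with
\begin{equation}\label{blocks}
\sum_{n_{l-1}<j\le n_l}s_j^2=\tau<1,\qquad 1\le l\le L .
\end{equation}
Let $\vartheta_1,\dots,\vartheta_n$ be independent uniformly distributed angles. Starting from $t_0\in[-1,1]$, define
\begin{equation}\label{walk}
t_j=(1-2s_j^2)\,t_{j-1}+2s_j\sqrt{1-s_j^2}\,\sqrt{1-t_{j-1}^2}\,\cos\vartheta_j .
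\end{equation}
This is the height of an isotropic random walk on the sphere. By Cauchy--Schwarz, $|t_j|\le1$ and $|t_j-t_{j-1}|\le2s_j\le2\sqrt\tau$.

Given a level $t_*$, let $\sigma$ be the first $j\ge0$ with $(t_j-t_*)(t_0-t_*)\le0$, and put $\sigma=n$ if there is no such $j$. Let $\sigma'$ be the smallest $n_l$ with $n_l\ge\sigma$. Both are stopping times.

\begin{lemma}\label{walk lemma}
If $|t_*|\le1-\theta$ and $\sqrt\tau\le\theta/4$, then
\begin{align*}
\E|t_{\sigma'}-t_*|&\lesssim\sqrt\tau+\frac1{\theta L\tau},\\
\E\max_{j\le\sigma'}|t_j-t_0|&\lesssim\Big(\frac{|t_0-t_*|}{1-|t_*|}+\frac{\sqrt\tau}{\theta}\Big)^{1/2}.
\end{align*}
\end{lemma}

Note that these bounds do not depend on the numbers of steps in the blocks.

\begin{proof}
The case $t_0=t_*$ is trivial, so by symmetry we may assume $t_0>t_*$. We rewrite \eqref{walk} as
$$
1+t_j=\Big|\sqrt{(1-s_j^2)(1+t_{j-1})}+s_j\sqrt{1-t_{j-1}}\,e^{i\vartheta_j}\Big|^2 .
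$$
If $j\le\sigma$, then $1+t_{j-1}\ge\theta$, so the first summand is the larger in modulus. By the mean value property,
$$
\E\big(\log(1+t_j)\,\big|\,\vartheta_1,\dots,\vartheta_{j-1}\big)=\log(1+t_{j-1})+\log(1-s_j^2)
$$
on the event $\{j\le\sigma\}$. Put $S=\sum_{j\le\sigma}s_j^2$. Summing over $j$ and using $t_\sigma\ge t_*-2\sqrt\tau$, we get
\begin{equation}\label{hitting time}
\E S\le\log\frac{1+t_0}{1+t_*-2\sqrt\tau}\le\frac{2|t_0-t_*|}{1-|t_*|}+\frac{4\sqrt\tau}\theta\le\frac5\theta .
\end{equation}

Each increment $t_j-t_{j-1}$ is the sum of a term bounded by $2s_j^2$ and a martingale difference of conditional variance at most $2s_j^2$. Let $\sigma_1\le\sigma_2$ be stopping times and $X=\E\sum_{\sigma_1<j\le\sigma_2}s_j^2$. Doob's inequality gives
\begin{equation}\label{doob}
\E\max_{\sigma_1\le j\le\sigma_2}|t_j-t_{\sigma_1}|\lesssim\min(1,X+\sqrt X)\lesssim\sqrt X .
\end{equation}
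For the pair $(0,\sigma')$ we have $X\le\E S+\tau$, and \eqref{hitting time} yields the second estimate.

For the pair $(\sigma,\sigma')$ we have $X\le\tau$, so $\E|t_{\sigma'}-t_\sigma|\lesssim\sqrt\tau$. Also $|t_\sigma-t_*|\le2\sqrt\tau$, unless the walk stays above $t_*$ throughout. In that case $S=L\tau$, which by \eqref{hitting time} has probability at most $5/(\theta L\tau)$. This proves the first estimate.
\end{proof}

\subsection{The difficult move: chords}

\begin{lemma}\label{chord}
Let a state have output $B$. Let $c:\T\to\C$ be measurable, and assume that at each point either $|c|<1$ or $c=B$. Where $c\ne B$, let $\lambda$ be the length of the chord of the unit disc through $B$ and $c$, and put
$$
\mu=\min\bigg(\lambda,\ \Big(\frac{|c-B|}{1-|c|}\Big)^{1/2}\bigg).
$$
Where $c=B$, put $\mu=0$. Then for every $\eta>0$ and every measurable $E\subset\T$ there is an extension of cost less than $\eta$ such that
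$$
\int_\T|B'-c|<\eta,\qquad\int_ED<\eta+C\int_E\mu .
$$
If the state is symmetric and $c$ is imaginary and even, the extension can be chosen symmetric.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} Let $Y=\{c\ne B\}$. We may assume that $|c|\le1-\theta$ on $Y$ for some $\theta>0$, and that $c-B\in v\R$ for a unimodular simple function $v$.

Indeed, take unimodular simple functions $v_k$ converging to $(c-B)/|c-B|$ on $Y$. Put $c_k=B+|c-B|v_k$ wherever this has modulus at most $1-1/k$, and $c_k=B$ elsewhere. Then $c_k\to c$ and the corresponding functions $\mu_k\to\mu$, pointwise and boundedly. So it suffices to treat $c_k$ for large $k$. In the symmetric case we take $v=i$, with $c_k=c$ where $|c|\le1-1/k$ and $c_k=B$ elsewhere.

For $z\in Y$ put $y=\Im(\bar vB)$ and $h=\sqrt{1-y^2}=\lambda/2$. The chord consists of the points $v(ht+iy)$ with $|t|\le1$. Define $t_0(z)$ and $t_*(z)$ by
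$$
B=v(ht_0+iy),\qquad c=v(ht_*+iy).
$$
The endpoints of the chord lie on $\T$, so $h(1-|t_*|)\ge1-|c|$. Hence
\begin{equation}\label{chord coordinates}
|t_*|\le1-\theta,\qquad\frac{|t_0-t_*|}{1-|t_*|}\le\frac{|c-B|}{1-|c|}.
\end{equation}

\emph{Step 2: the scheme.} Let $\delta>0$ be small. Choose $\tau>0$ with $\sqrt\tau\le\theta\delta^2$, and then an integer $L$ with $\theta L\tau\ge1/\delta$. Choose a smooth unimodular function $V$ on $\T$ which equals $v$ outside a set of measure at most $\delta$. In the symmetric case let $V=i$.

We define $p_j,q_j$ in $L$ blocks. At the same time we define numbers $s_j$ and angles $\vartheta_j(z,w_1,\dots,w_j)$. For $z\in Y$ these determine functions $t_j$ through \eqref{walk}. Suppose this has been done for $j\le n_{l-1}$, and let
$$
Y_l=\big\{(z,w)\in Y\times\T^{n_{l-1}}:\ (t_j-t_*)(t_0-t_*)>0\text{ for all }j\le n_{l-1}\big\}.
$$
Choose a real smooth function $\chi_l$ on $\T^{n_{l-1}+1}$ which equals the indicator function of $Y_l$ outside a set of measure at most $\delta/L$. For a large integer $m$ put $n_l=n_{l-1}+m$ and
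$$
s_j=\sqrt{\tau/m},\qquad p_j=is_j\chi_l,\qquad q_j=V^2\,\bar{p_j},\qquad n_{l-1}<j\le n_l .
$$
Then \eqref{blocks} holds. With $K=\max(\|\chi_l\|_A,\|V^2\chi_l\|_A)$, the cost of this block is at most
$$
2\tau K^2\,\omega\big(K\sqrt{\tau/m}\big).
$$
We fix $m$ so that this is less than $\delta^3/L$.

Let $\alpha_j$ be the first entry of $U[p_j]$, and define
$$
\vartheta_j=\arg w_j+\arg(i\bar v\alpha_ja^{j-1}),
$$
with $\arg0=0$. The second summand depends only on $z,w_1,\dots,w_{j-1}$. Hence, for each fixed $z$, the angles $\vartheta_j$ are independent and uniformly distributed. After $L$ blocks we have a scheme of length $n=n_L$ and cost less than $\delta^3$.

In the symmetric case we can take every $\chi_l$ even, which makes the scheme symmetric. Indeed, suppose $\chi_1,\dots,\chi_{l-1}$ are even. For $j\le n_{l-1}$, all factors in \eqref{process} then satisfy \eqref{reflection}, with all variables conjugated. Since $i\bar v=1$, the angles $\vartheta_j$ are odd modulo $2\pi$, and so the $t_j$ are even. Thus $Y_l$ is invariant under conjugation, and $\chi_l$ can be chosen even.

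\emph{Step 3: the motion of $b^j$.} Since $|q_j|=|p_j|$ identically, \eqref{process} has the form
$$
G^j=(\alpha_j,V^2\bar\beta)\,G^{j-1}\,(\alpha_j,\beta),\qquad\beta=w_jp_j .
$$
By \eqref{group law},
$$
b^j=|\alpha_j|^2b^{j-1}-V^2|\beta|^2\,\bar{b^{j-1}}+\alpha_ja^{j-1}\beta+V^2\,\bar{\alpha_ja^{j-1}\beta}.
$$
As $|\alpha_j|^2=1-|\beta|^2$, this means
\begin{equation}\label{one step}
\begin{aligned}
\Im(\bar Vb^j)&=\Im(\bar Vb^{j-1}),\\
\Re(\bar Vb^j)&=(1-2|\beta|^2)\Re(\bar Vb^{j-1})+2\Re(\bar V\alpha_ja^{j-1}\beta).
\end{aligned}
\end{equation}

Let $\Omega\subset\T^{n+1}$ be the set where $V=v$ and each $\chi_l$ equals the indicator function of $Y_l$. Its complement has measure at most $2\delta$. Consider a point of $\Omega$. If $z\notin Y$, then $\beta=0$ at every step, so $b^j=B$ for all $j$.

If $z\in Y$, then $\beta=is_jw_j$ for $j\le\sigma'$, and $\beta=0$ for $j>\sigma'$. When $b^{j-1}=v(ht_{j-1}+iy)$, we have $|a^{j-1}|=h\sqrt{1-t_{j-1}^2}$. So \eqref{one step} reduces to \eqref{walk} for $j\le\sigma'$, and by induction
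$$
b^j=v\big(h\,t_{\min(j,\sigma')}+iy\big),\qquad 0\le j\le n .
$$
In particular, at such points
$$
|b^n-c|\le|t_{\sigma'}-t_*|,\qquad\max_j|b^j-B|\le\min\Big(\lambda,\ \max_{j\le\sigma'}|t_j-t_0|\Big).
$$
We apply Lemma \ref{walk lemma} for each $z\in Y$ and use \eqref{chord coordinates}. By the choice of $\tau$ and $L$,
$$
\int_{\T^{n+1}}|b^n-c|\lesssim\delta,\qquad\int_{E\times\T^n}\max_j|b^j-B|\lesssim\delta+\int_E\mu .
$$
For small $\delta$, Lemma \ref{realization} gives the required extension.
\end{proof}

\subsection{Combining the moves}
When the target is close to the unit circle, the direct chord move can have a large deviation. There we adjust the modulus along a short chord and then correct the argument by a rotation.

\begin{lemma}\label{correction}
Let $g:\T\to\C$ be measurable with $|g|\le1$, and let $\eta>0$. Every state has an extension of cost less than $\eta$ such that
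$$
\int_\T|B'-g|<\eta,\qquad\int_\T D\lesssim\eta+\Big(\int_\T|B-g|\Big)^{1/4}.
$$
\end{lemma}

\begin{proof}
Replacing $g$ by $(1-\epsilon)g$ with small $\epsilon$, we may assume $|g|<1$. Put $d=|B-g|$. We first define a measurable function $c$ such that, with $\mu$ as in Lemma \ref{chord},
\begin{equation}\label{intermediate}
|c|=|g|,\qquad\mu\lesssim d^{1/4},\qquad|c-g|\lesssim d^{1/4}.
\end{equation}
Where $1-|g|\ge\sqrt d$, the choice $c=g$ works. At the remaining points $d>0$. There let $r$ and $R$ be the smaller and the larger of $|B|$ and $|g|$, and put
$$
c=|g|\exp\big(i\arg B+i\arccos(r/R)\big).
$$
If $r=R$, then $c=B$ and \eqref{intermediate} holds. Otherwise the line through $B$ and $c$ is at distance $r$ from the origin. Since $1-r\le1-|g|+d\le3\sqrt d$, we get
$$
|c-B|\le\lambda=2\sqrt{1-r^2}\lesssim d^{1/4},
$$
and \eqref{intermediate} holds again.

Write $g=ce^{i\phi}$ with $\phi$ measurable and $|\phi|\le\pi$. Apply Lemma \ref{chord} with $E=\T$ and tolerance $\eta/2$, and call the new output $B_1$. Then apply Lemma \ref{rotation} with $\phi$ and tolerance $\eta/2$. The final output satisfies
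$$
\int_\T|B'-g|\le\int_\T|B'-B_1e^{i\phi}|+\int_\T|B_1-c|<\eta .
$$
Moreover, $|B_1e^{i\phi}-B_1|\le2|B_1-c|+|g-c|$. By \eqref{intermediate}, each of the two deviations has integral $\lesssim\eta+\int_\T d^{1/4}$. H\"older's inequality finishes the proof.
\end{proof}

To prove Theorem \ref{main thm}, start from any state and apply Lemma \ref{correction} repeatedly, with $g=b$ and with $\eta=2^{-k}$ at the $k$-th step. We obtain states of lengths $N_1<N_2<\cdots$, with outputs $B_k$ and deviations $D_k$. They are truncations of one sequence $F$. The costs are summable, so $F$ satisfies \eqref{almost l2}. Furthermore,
$$
\int_\T\max_{N_k\le m\le N_{k+1}}|b_m-b|\le\int_\T|B_k-b|+\int_\T D_{k+1}\lesssim2^{-k/4}.
$$
The right side is summable in $k$. Hence $b_m\to b$ almost everywhere. \qed

\section{Proof of Theorem \ref{thm qsp}}\label{sec qsp}

\subsection{The representation}
Rotations are not available for symmetric sequences. Instead, we treat the set $\{|f|=1\}$ one small piece at a time.

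Let $E_0=\{|f|<1\}$. If $d\ge0$ and $\int_\T d\le\delta$, then by Cauchy--Schwarz
$$
\int_{E_0}\min\bigg(2,\Big(\frac d{1-|f|}\Big)^{1/2}\bigg)\le2\,\big|\{0<1-|f|<\sqrt\delta\}\big|+\delta^{1/4}=:\kappa(\delta).
$$
We have $\kappa(\delta)\to0$ as $\delta\to0$. Choose decreasing positive numbers $\delta_k\le2^{-k}$ with $\kappa(3\delta_k)\le2^{-k}$, and put $c_k=i(1-\delta_k)f$. We construct symmetric states of lengths $N_k$, each extending the previous one, whose outputs satisfy
\begin{equation}\label{induction}
\int_\T|B_k-c_k|<\delta_k .
\end{equation}
The first comes from Lemma \ref{chord} applied to the zero sequence.

Given the $k$-th state, split $\{|f|=1\}$ into conjugation invariant sets $E_1,\dots,E_J$ of measure at most $2^{-k}$. For $j=0,1,\dots,J$ in turn, apply the symmetric case of Lemma \ref{chord} with $\eta=\delta_{k+1}/(J+1)$. In the $j$-th application, the target $c$ equals $c_{k+1}$ on $E_j$ and equals the current output elsewhere. We take $E=\T$ for $j=0$, and $E=\T\setminus E_j$ for $j\ge1$.

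Let $D^{(j)}$ be the deviation and $e_j=|B'-c|$ the error of the $j$-th application. The last output $B_{k+1}$ satisfies $|B_{k+1}-c_{k+1}|\le\sum_je_j$, which gives \eqref{induction} for $k+1$. The total cost is less than $\delta_{k+1}$, so the resulting infinite sequence satisfies \eqref{almost l2}.

For $j\ge1$ the function $\mu$ vanishes outside $E_j$, so $\int_{\T\setminus E_j}D^{(j)}<\eta$. For $j=0$ we use $\int_\T|B_k-c_{k+1}|\le3\delta_k$ and $|c_{k+1}|\le|f|$ to get $\int_\T D^{(0)}\lesssim2^{-k}$. Therefore the function
$$
\Delta_k=|B_k-if|+\delta_{k+1}+D^{(0)}+\sum_{j=1}^J\big(e_j+\mathbf 1_{\T\setminus E_j}D^{(j)}\big)
$$
has integral $\lesssim2^{-k}$. For all indices $m$ belonging to the application with $j=0$, we have $|b_m-if|\le\Delta_k$. For those belonging to the application with index $j\ge1$,
$$
|b_m-if|\le\Delta_k+2\cdot\mathbf 1_{E_j}.
$$
To see this, compare $b_m$ with $c_{k+1}$ on the pieces $E_1,\dots,E_{j-1}$ already treated, and with $B_k$ on $E_0$ and on the pieces not yet treated.

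Since $\sum_k\Delta_k<\infty$ almost everywhere, $f_m\to f$ almost everywhere on $E_0$. Also $\int_\T|f_m-f|\lesssim2^{-k}$ for $N_k\le m\le N_{k+1}$. As the functions are bounded by $1$, we get $f_m\to f$ in $L^2$. This proves (a).

\subsection{The obstruction}
Let $(F_k)_{k\ge0}$ be any one-sided sequence, and let $r_N=b_N/a_N^*$. This is the image of $0$ under the M\"obius map associated with the product \eqref{product}. Hence
\begin{equation}\label{continued fraction}
r_N(z)=m_0\big(z\,m_1(\cdots z\,m_N(0)\cdots)\big),\qquad m_k(\xi)=\frac{\xi+F_k}{1-\bar{F_k}\,\xi}.
\end{equation}
Each $m_k$ is a rotation of the Riemann sphere. We need the following form of Abel's theorem.

\begin{lemma}\label{abel}
Suppose that $r_N(z_0)$ converges to a point $\gamma$ of the Riemann sphere for some $z_0\in\T$. Then $r_N$ converges pointwise in $\D$ to a meromorphic function $r$ with $r(0)=F_0$, and $r$ has the nontangential limit $\gamma$ at $z_0$.
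\end{lemma}

\begin{proof}
Replacing $F_k$ by $F_kz_0^k$, we may assume $z_0=1$. Put $g_k=m_0\circ\dots\circ m_k$ and $\gamma_k=g_k(0)=r_k(1)$. The spherical distance from $\gamma_k$ to $\gamma_{k-1}$ equals that from $F_k$ to $0$. Hence $F_k\to0$.

Fix $R<1$, and choose $k_0\ge1$ such that $R|m_k(\xi)|\le1$ for $|\xi|\le1$ and $k\ge k_0$. The functions
$$
u_N(z)=z\,m_{k_0}\big(z\,m_{k_0+1}(\cdots z\,m_N(0)\cdots)\big)
$$
are holomorphic and bounded by $1$ for $|z|<R$. The difference $u_{N+1}-u_N$ vanishes at $0$ to order at least $N-k_0$. By the Schwarz lemma, $u_N$ converges locally uniformly in this disc. Inserting the limit into \eqref{continued fraction} proves the first assertion.

For $z\ne0$ define $T_k(\xi)=g_k\big(z\,g_k^{-1}(\xi)\big)$. Then \eqref{continued fraction} becomes
$$
r_N(z)=T_0\circ\dots\circ T_{N-1}(\gamma_N).
$$
Fix $K>1$ and a small closed spherical disc $W$ centered at $\gamma$. The set $g_k^{-1}(W)$ is a spherical disc of the same radius, and its center tends to $0$. So for large $k$ it is a Euclidean disc with center $x_k\to0$ and radius $R_k$ bounded away from $0$. Choose $k_1$ such that $K|x_k|\le R_k$ and $\gamma_k\in W$ for $k\ge k_1$.

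If $|1-z|\le K(1-|z|)$ and $k\ge k_1$, then
$$
|zx_k-x_k|+|z|R_k\le R_k ,
$$
which means that $T_k(W)\subset W$. Thus, for all $z\neq 0$ in this Stolz region,
$$
r(z)\in T_0\circ\dots\circ T_{k_1-1}(W).
$$
As $z\to1$, these finitely many maps tend to the identity uniformly on the sphere. Since $K$ and $W$ were arbitrary, the lemma follows.
\end{proof}

We now use the Luzin--Privalov theorem \cite[Chapter 8]{CL}: a meromorphic function in $\D$ with nontangential limit $0$ on a set of positive measure vanishes identically.

Suppose that $F$ is symmetric and $f_N\to1$ on a set of positive measure. By \eqref{bloch}, the functions $r_N$ of the one-sided sequence \eqref{half sequence} tend to $i$ on this set. By Lemma \ref{abel} and the Luzin--Privalov theorem, $r\equiv i$. But $|r(0)|=|\tan(\psi_0/2)|<1$, a contradiction. The limit $-1$ is excluded in the same way. This proves (b). \qed

\section{Proof of Theorem \ref{thm szego}}\label{sec szego}

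Shifting a sequence by $n$ multiplies $b$ by $z^n$ and does not change $a$. Reflecting it replaces $(a,b)$ by $(a^*(z^{-1}),b(z^{-1}))$. Since $\rho$ is invariant under rotations, it suffices to treat $n=0$ and the sums over $k\ge0$.

Let $(a_-,b_-)$ and $(a_+,b_+)$ be the transforms of the restrictions of $F$ to $k<0$ and $k\ge0$. We use the following standard facts \cite{tsai,AMT}. First,
\begin{equation}\label{factorization}
(a,b)=(a_-,b_-)(a_+,b_+).
\end{equation}
Second, $a_-^*,a_+^*,b_-^*,b_+$ belong to $H^\infty(\D)$, with $b_-^*(0)=0$ and $b_+(0)=F_0\alpha_+$, where
$$
\alpha_-:=a_-^*(0)=\prod_{k<0}(1+|F_k|^2)^{-1/2},\qquad\alpha_+:=a_+^*(0)=\prod_{k\ge0}(1+|F_k|^2)^{-1/2}.
$$

\subsection{The contraction estimate}
We arrange the holomorphic entries in one matrix, as is done in the Riemann--Hilbert approach to the focusing nonlinear Schr\"odinger equation \cite{FT}. By \eqref{factorization},
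$$
M:=\begin{pmatrix}a_-^*&b_+\\ b_-^*&a_+^*\end{pmatrix}\quad\text{satisfies}\quad\det M=a^*,\qquad M^\dagger M=\begin{pmatrix}1&b\\ \bar b&1\end{pmatrix}\ \text{on }\T,
$$
where $\dagger$ denotes the adjoint. Define $M'$ in the same way from $F'$. The function $K=M'\adj M$, with $\adj$ the adjugate, is bounded and holomorphic, and its determinant is outer. Hence Jensen's inequality gives
\begin{equation}\label{submean}
u(0)\le\int_\T u,\qquad u:=\log\|K\|^2-\log|\det K| .
\end{equation}

The function $u$ is the logarithm of the ratio of the singular values of $K$. At any point, write
$$
S=M^\dagger M=\begin{pmatrix}x^2&xy\xi\\ xy\bar\xi&y^2\end{pmatrix},\qquad x,y>0,
$$
and similarly for $S'$. With $\kappa=x'y/(xy')$ we compute
$$
\cosh u=\frac{\tr(K^\dagger K)}{2|\det K|}=\frac{\tr(S'\adj S)}{2\sqrt{\det S\det S'}}=\frac{\frac12(\kappa+\kappa^{-1})-\Re(\xi'\bar\xi)}{\sqrt{(1-|\xi|^2)(1-|\xi'|^2)}} .
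$$
On $\T$ we have $\kappa=1$, $\xi=b$ and $\xi'=b'$, so $u=\rho(b,b')$ by \eqref{klein}. At the origin,
$$
M(0)=\begin{pmatrix}\alpha_-&F_0\alpha_+\\ 0&\alpha_+\end{pmatrix},
$$
so $\xi=\beta_0$ and $\xi'=\beta_0'$. Since $\kappa+\kappa^{-1}\ge2$, we get $u(0)\ge\rho(\beta_0,\beta_0')$. Now \eqref{submean} gives \eqref{contraction}.

\subsection{The tail estimates}
By \eqref{factorization},
$$
b-\alpha_+b_-=a_-b_++b_-(a_+^*-\alpha_+).
$$
The spectrum of $b_-$ is negative, so Cauchy--Schwarz yields
$$
\sum_{k\ge0}|\hat b(k)|^2\le\int_\T\big(|b_+|^2+|a_+^*-\alpha_+|^2\big)=1-\alpha_+^2\le-\log\alpha_+^2 .
$$
This is the first inequality in \eqref{tails}.

For the second, \eqref{factorization} gives $a_-=aa_+^*+bb_+^*$. Consider
$$
g=a_--pb_+^*=aa_+^*+(b-p)b_+^* .
$$
The first expression shows that $g^*\in H^2(\D)$ with $g^*(0)=\alpha_-$. The second shows that $|g|^2\le|a|^2+|b-p|^2$ on $\T$. By Jensen's inequality,
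$$
\log\alpha_-^2\le\int_\T\log\big(|a|^2+|b-p|^2\big).
$$
Since $a^*$ is outer, $\log(\alpha_-\alpha_+)^2=\int_\T\log|a|^2$. Subtracting this identity and using $|a|^2=1-|b|^2$ completes the proof. \qed

\end{document}
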